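\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bK}{\overline{K}}
\newcommand{\lra}{\longrightarrow}

\title{Ih's conjecture along a wandering orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a rational map of degree $d>1$ over a number field.
Ih's conjecture says that only finitely many preperiodic points are
$S$-integral relative to a given nonpreperiodic point $\beta$. Apart
from maps that come from algebraic groups, it has been known only when
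$\beta$ is in the Fatou set at every place. We prove finiteness
theorems without this hypothesis, at the price of following $\beta$ for
a fixed number $k$ of steps. For every $\varphi$, only finitely many
finite orbits are $S$-integral relative to $\varphi^k(\beta)$. For a
density one set of integer polynomials in each degree $d\geq3$, and for
lifts of Frobenius, only finitely many periodic points are $S$-integral
relative to $\varphi^k(\beta)$, and only finitely many preperiodic
points are $S$-integral relative to all of
$\beta,\dots,\varphi^k(\beta)$.
\end{abstract}

\maketitle

If $\zeta$ is a root of unity whose order has two distinct prime
factors, then $1-\zeta$ is a unit. On the other hand, $2-\zeta$ is a
unit for only finitely many roots of unity $\zeta$. The difference is
that $1$ is preperiodic for the squaring map and $2$ is not. Now let
$\varphi:\bP^1_K\lra\bP^1_K$ be any rational map of degree $d>1$ over a
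number field $K$, and let $S$ be a finite set of places of $K$
containing the archimedean ones. A point that is not preperiodic is
called \emph{wandering}. A point $\alpha\in\bP^1(\bK)$ is
\emph{$S$-integral} relative to $\beta\in\bP^1(K)$ if no conjugate of
$\alpha$ meets $\beta$ modulo a prime outside $S$.

\begin{conjecture}[Ih]
If $\beta$ is wandering, then only finitely many preperiodic points of
$\varphi$ are $S$-integral relative to $\beta$.
\end{conjecture}

Szpiro and Tucker \cite{ST} used Roth's theorem to show that the
average of $\log|x-\beta|_v$ over the solutions of $\varphi^n(x)=x$
tends to the generalized Mahler measure
$\int\log|t-\beta|_v\,d\mu_{\varphi,v}$. They noted that the points of
a large period $n$ therefore cannot \emph{all} be integral relative to
$\beta$, and that the same limit formula for individual Galois orbits
would give Ih's conjecture.

Baker, Ih, and Rumely \cite{BIR} proved the conjecture for power maps
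and Latt\`es maps, and Ih and Tucker \cite{IT} proved it for Chebyshev
maps. These proofs use linear forms in logarithms and the known Galois
action on torsion points. For general $\varphi$, Petsche \cite{Pe}
proved the conjecture when $\beta$ is in the Fatou set at every place,
and Young \cite{Yo} gave effective versions for polynomials. In that
case preperiodic points do not accumulate at $\beta$. When they do, one
conjugate very near $\beta$ can spoil an average, and Roth's theorem
rules this out only for Galois orbits containing a fixed proportion of
the points of period $n$. Nor does equidistribution suffice, since the
conjecture is false for points of small height \cite{BIR}. In this
paper we give a method that allows $\beta$ to lie in Julia sets and
that uses neither Roth's theorem nor linear forms in logarithms.

\subsection{Statements of the main theorems}

For a wandering point $\beta\in\bP^1(K)$, let $s(\beta)$ be the number
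of places of $K$ at which $\beta$ is in the Julia set. This number is
constant along the orbit of $\beta$, and is at most the number of
places that are archimedean or of bad reduction. We call $\beta$
\textbf{admissible} if, for some $k\geq0$, the set
$\varphi^{-k}(\beta)$ consists of more than $s(\beta)$ Galois orbits
over $K$. Every wandering orbit consists of admissible points after its
first $s(\beta)+2$ terms, as the first theorem records.

\begin{theorem}\label{orbits}
Let $\varphi$ be any rational map of degree $d>1$ over $K$, and let
$\beta\in\bP^1(K)$ be wandering.
\begin{enumerate}
\item[(a)] The point $\varphi^k(\beta)$ is admissible for every
$k\geq s(\beta)+2$.
\item[(b)] If $\beta$ is admissible, then for every $S$ there are only
finitely many preperiodic points whose forward orbit consists of points
that are $S$-integral relative to $\beta$.
\end{enumerate}
\end{theorem}

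Thus all but finitely many cycles of $\varphi$ meet a given admissible
point modulo some prime outside $S$. We can replace orbits by single
points if either of the following holds at one finite place $v$.
\begin{itemize}
\item[(P)] The map $\varphi$ is a polynomial with $v$-integral
coefficients, and its reduction has degree $q$ with $2\leq q<d$.
\item[(F)] The degree $d$ is a power of the residue characteristic of
$v$, and $\varphi$ has good reduction equal to $z\mapsto z^d$.
\end{itemize}
Both conditions survive finite extension of $K$, so any algebraic
$\beta$ may be used below. Condition (F) holds for $z^2+c$ whenever $c$
is integral at some prime above $2$. Condition (P) holds for
$a_dz^d+\dots+a_0\in\bZ[z]$ with $d\geq3$ as soon as some prime divides
$a_d$ but not $a_{d-1}$. Since $\prod_p(1-p^{-1}+p^{-2})=0$, such
polynomials have density one.

\begin{theorem}\label{points}
Suppose that $\varphi$ satisfies {\rm(P)} or {\rm(F)}. Let
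$\beta\in\bP^1(K)$ be wandering, and let $s=s(\beta)$.
\begin{enumerate}
\item[(a)] If $\beta$ is admissible, then for every $S$ only finitely
many periodic points are $S$-integral relative to $\beta$.
\item[(b)] If $k$ is sufficiently large, then for every $S$ only
finitely many preperiodic points are $S$-integral relative to all of
$\varphi^k(\beta),\dots,\varphi^{k+s}(\beta)$.
\end{enumerate}
\end{theorem}

For the remaining maps, the possible exceptions are confined to a
narrow range. Let $\nu(\alpha)$ be the number of Galois orbits met by
the forward orbit of a preperiodic point $\alpha$.

\begin{theorem}\label{degree}
Let $\varphi$ be any rational map of degree $d>1$ over $K$, and fix
$\beta$, $k$, and $S$ as in either part of Theorem \ref{points}. There
is a constant $C$ such that each of the $S$-integral points $\alpha$
described there satisfies
$$[K(\alpha):K]\leq C\,\nu(\alpha)\log^3\bigl(2\nu(\alpha)\bigr).$$
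\end{theorem}

For a point of period $n$ this bound is $O(n\log^3 2n)$, while the
method of \cite{ST} gives $o(d^n)$.

We also obtain a form of the limit formula of \cite{ST} for the Galois
orbit of a single cycle. It is stated with the Green's function $g_v$
of Section \ref{green}. If $\varphi$ is a polynomial, $x\neq\infty$ is
preperiodic, and $b\in\bC_v$, then
$g_v(x,b)=\int\log|t-b|_v\,d\mu_{\varphi,v}-\log|x-b|_v$.

\begin{theorem}\label{equi}
Let $v$ be any place of $K$, and let $b_1\neq b_2$ be wandering points
of $\bP^1(\bC_v)$ with $\varphi^k(b_1)=\varphi^k(b_2)$ for some $k$.
There is a constant $C$ such that every nonempty Galois-stable finite
union of cycles $E$ satisfies
$$\min_{i=1,2}\Bigl|\frac1{|E|}\sum_{x\in E}g_v(x,b_i)\Bigr|
\leq C\,\frac{\log^{3/4}(2|E|)}{|E|^{1/4}}.$$
\end{theorem}

These theorems do not prove Ih's conjecture in full. Section
\ref{remains} says what is missing.

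\subsection{Outline of the paper}
The sections are as follows.

\ref{notation} - Notation and terminology.

\ref{green} - Green's functions and canonical heights.

\ref{potential} - Preliminaries from potential theory.

\ref{main} - Main results: \ref{using} - Using the energy bound;
\ref{per} - Periodic points; \ref{preper} - Strictly preperiodic points;
\ref{local} - The conditions (P) and (F); \ref{proofs} - Proofs of the
main theorems.

\ref{examples} - Two examples.

\ref{applications} - Applications and further questions.

\medskip
The strategy is that of Runge's method (see \cite{Bo}). A point that is
integral relative to many Galois orbits must be very near each of them
at some place, and at a given place it can be near only one. Runge's
method has been applied in dynamics to points of a fixed number field
by Corvaja, Sookdeo, Tucker, and Zannier \cite{CSTZ}, who also use the
splitting of $\varphi^k(x)=\varphi^k(y)$, and by Towsley \cite{To}. For
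points of unbounded degree it normally fails, because different
conjugates can be near different targets.

We show that conjugates of a periodic point cannot do this. The energy
estimates of Baker \cite{Ba} and of Favre and Rivera-Letelier \cite{FR}
bound the total proximity of the pairs in a Galois-stable set of $M$
preperiodic points by $O(M\log M)$. If the set is also invariant under
$\varphi$, a pair at distance $e^{-t}$ has on the order of $t$ forward
images that are nearly as close. When $t$ is much larger than
$\sqrt{M\log M}$, these images must repeat or collapse, so the two
orbits stay together forever (Lemma \ref{lock}). For periodic points
they were then together in the past as well. Hence all periodic points
very near $\beta$ arrive there along the same backward branch, and
Runge's count applies with the places of $K$.

\section{Notation and terminology}\label{notation}

We use the following notation.
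\begin{itemize}
\item $\bC_v$ is the completion of an algebraic closure of $K_v$, with
a fixed embedding $\bK\subset\bC_v$;
\item $|\cdot|_v$ extends the usual real or $p$-adic absolute value of
$\bQ$;
\item $n_v=[K_v:\bQ_v]/[K:\bQ]$;
\item $\epsilon_v=-\log|\pi_v|_v$, where $\pi_v$ is a uniformizer at
the finite place $v$;
\item $h_\varphi$ is the canonical height, and $\mu_{\varphi,v}$ is the
canonical measure on the Berkovich projective line at $v$;
\item $\delta_v(x,y)=|x\wedge y|_v/(\|x\|_v\|y\|_v)$ is the chordal
metric, formed with the Euclidean norm if $v$ is archimedean and the
maximum norm if not;
\item $\lambda_v=-\log\delta_v$, which takes values in $[0,\infty]$.
\end{itemize}
Enlarging $S$ only strengthens the theorems, so we assume that $S$
contains the places of bad reduction. The letter $C$ denotes a positive
constant that may change from line to line. It may depend on $K$,
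$\varphi$, $S$, $k$, and the fixed wandering points under discussion,
but never on the preperiodic points. The \textbf{tail} of a preperiodic
point $\alpha$ is the least $m\geq0$ for which $\varphi^m(\alpha)$ is
periodic. Forward orbits include their initial point.

The triangle inequality gives
$\lambda_v(x,z)\geq\min(\lambda_v(x,y),\lambda_v(y,z))-\log2$.
Write $\varphi=[P:Q]$ and put
$$H(x,y)=\frac{P(x)Q(y)-Q(x)P(y)}{x\wedge y}.$$
This is a form of bidegree $(d-1,d-1)$, and the function
$|H(x,y)|_v/(\|x\|_v\|y\|_v)^{d-1}$ is bounded and Lipschitz for
$\delta_v$. Boundedness gives a constant $\Lambda\geq1$ with
\begin{equation}\label{lip}
\lambda_v(\varphi(x),\varphi(y))\geq
\begin{cases}\lambda_v(x,y)-\Lambda&\text{if }v\in S,\\
\lambda_v(x,y)&\text{if }v\notin S.\end{cases}
\end{equation}
The zeros of $H(w,w)$ are the $2d-2$ critical points $c$ of $\varphi$,
counted with multiplicity. If $y'\neq y''$ and
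$\varphi(y')=\varphi(y'')$, then $H(y',y'')=0$. The Lipschitz property
then gives, for $v\in S$ and every $w$,
\begin{equation}\label{crit}
\sum_c\lambda_v(w,c)\geq\min(\lambda_v(w,y'),\lambda_v(w,y''))-C.
\end{equation}

The Fatou set at $v$ is the largest open subset of $\bP^1(\bC_v)$ on
which the iterates of $\varphi$ are equicontinuous, and the Julia set
is its complement. Both are completely invariant. We write $J(\beta)$
for the set of places at which $\beta$ is in the Julia set, so that
$J(\beta)\subset S$ and $s(\beta)=|J(\beta)|$. We will use Petsche's
result \cite[\S2]{Pe} that preperiodic points have no accumulation
point in the Fatou set, at any place.

\section{Green's functions and canonical heights}\label{green}

Let $g_v$ be the Arakelov--Green's function of $\varphi$ at $v$,
normalized so that $\int g_v(x,y)\,d\mu_{\varphi,v}(y)=0$. We need the
following standard facts; see \cite{BR}, \cite[Chapter 10]{BRbook}, and
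\cite[\S\S2, 4, 6]{FR}.

\begin{itemize}
\item[(G1)] We have $g_v(x,y)=\lambda_v(x,y)+u_v(x)+u_v(y)$, where
$u_v$ is continuous on the Berkovich line and H\"older continuous on
$\bP^1(\bC_v)$. At finite places of good reduction, $u_v=0$. We fix a
common H\"older exponent $\kappa\in(0,1]$.
\item[(G2)] If $Z$ is a finite Galois-stable multiset of pairs $(x,y)$
of distinct points of $\bP^1(\bK)$, then
$$\sum_vn_v\sum_{(x,y)\in Z}g_v(x,y)
=\sum_{(x,y)\in Z}\bigl(h_\varphi(x)+h_\varphi(y)\bigr).$$
\item[(G3)] The form
$\langle\rho,\rho'\rangle_v=\iint g_v\,d\rho\,d\rho'$ is positive
semidefinite on the real span of the probability measures with
continuous potentials.
\end{itemize}
Property (G3) is usually stated for measures of total mass zero. The
general case follows by subtracting a multiple of $\mu_{\varphi,v}$.

Since $\lambda_v\geq0$, (G1) and (G2) imply Liouville's inequality: for
$Z$ as in (G2) and every $v$,
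\begin{equation}\label{liouville}
\sum_{(x,y)\in Z}\lambda_v(x,y)\leq
C_0\sum_{(x,y)\in Z}\bigl(1+h_\varphi(x)+h_\varphi(y)\bigr),
\end{equation}
where $C_0$ depends only on $K$ and $\varphi$.

\section{Preliminaries from potential theory}\label{potential}

We use the regularization argument of \cite{FR}, keeping track of the
close pairs. Let $v\in S$ and $0<r<1/4$. If $v$ is archimedean, let
$m_x^r$ be the uniform probability measure on the circle
$\delta_v(\cdot,x)=r$. If $v$ is finite, let it be the unit mass at the
Berkovich point of the disc $\delta_v(\cdot,x)\leq r$. These measures
have continuous potentials. Put
$$m_X^r=\sum_{x\in X}m_x^r,\qquad
g_v^r(x,y)=\langle m_x^r,m_y^r\rangle_v.$$

\begin{lemma}\label{reg}
For all $x,y\in\bP^1(\bC_v)$ we have
$$-C\leq g_v^r(x,y)\leq
\min\bigl(\lambda_v(x,y),\log\tfrac1r\bigr)+u_v(x)+u_v(y)+Cr^\kappa.$$
If $\delta_v(x,y)\geq2r$, then $|g_v^r(x,y)-g_v(x,y)|\leq Cr^\kappa$.
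\end{lemma}
\begin{proof}
The lower bound is clear from (G1), which also gives
$\int u_v\,dm_x^r=u_v(x)+O(r^\kappa)$. If $v$ is finite, then
$\iint\lambda_v\,dm_x^r\,dm_y^r$ is exactly
$\min(\lambda_v(x,y),\log\frac1r)$. If $v$ is archimedean, we rotate
$x$ to $0$ and apply Jensen's formula to get
$$\int\lambda_v(z,w)\,dm_x^r(w)
=\min\bigl(\lambda_v(z,x),\log\tfrac1r\bigr)+O(r^2).$$
Integrating against $m_y^r$ and using the same formula again gives the
upper bound. When $\delta_v(x,y)\geq2r$, the minimum is attained by its
first term both times, which gives the last assertion.
\end{proof}

\begin{proposition}\label{energy}
Let $X$ be a finite Galois-stable set of preperiodic points, and
suppose that $|X|r^\kappa\leq1$. Then for every $v\in S$,
$$\langle m_X^r,m_X^r\rangle_v+
\sum_{\substack{x,y\in X\\x\neq y}}
\max\bigl(0,\lambda_v(x,y)-\log\tfrac1r\bigr)\leq C|X|\log\tfrac1r.$$
\end{proposition}
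\begin{proof}
Call the left-hand side $I_v$. It is nonnegative by (G3). Summing the
upper bound of Lemma \ref{reg} over $X\times X$ gives
$$I_v\leq\sum_{x\neq y}g_v(x,y)+C|X|\log\tfrac1r.$$
The points of $X$ have height zero and $g_v\geq0$ for $v\notin S$. So
(G2) gives $\sum_{v\in S}n_v\sum_{x\neq y}g_v(x,y)\leq0$, and the bound
follows.
\end{proof}

\section{Main results}\label{main}

Throughout this section, $E\subset\bP^1(\bK)$ is a nonempty finite
Galois-stable set with $\varphi(E)\subset E$. Its points are therefore
preperiodic. We put
$$M=\max(|E|,M_0),\qquad \ell=\tfrac2\kappa\log M,\qquad
T=A\sqrt{M\log M}.$$
The constant $A\geq8/\kappa$ is fixed in Lemma \ref{lock}; note that
$T\geq4\ell$. The constant $M_0\geq3$ is chosen afterwards, and has the
same dependencies as $C$. By enlarging it, we may assume that $T$
exceeds any given constant.

\subsection{Using the energy bound}\label{using}

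The following is the key lemma.

\begin{lemma}\label{lock}
If $A$ is large enough, the following holds for every $v\in S$. If
$x,y\in E$ and $\lambda_v(x,y)\geq T$, then
$$\lambda_v(\varphi^j(x),\varphi^j(y))\geq\lambda_v(x,y)-T/2
\qquad\text{for all }j\geq0.$$
\end{lemma}
\begin{proof}
Suppose that the inequality fails, and let $j$ be the first index at
which it does. By \eqref{lip}, we have $j>T/(2\Lambda)$. Consider the
ordered pairs $(\varphi^i(x),\varphi^i(y))$ for $0\leq i<j$. None lies
on the diagonal, since otherwise the $j$-th pair would too. No two are
equal, since otherwise every later pair would be one of them. Each has
$\lambda_v-\ell\geq T/2-\ell\geq T/4$. Proposition \ref{energy}, with
$X=E$ and $r=e^{-\ell}$, now gives
$$\frac{T^2}{8\Lambda}\leq CM\log M,$$
where $C$ is independent of $A$ and $M_0$. This is false for large $A$.
\end{proof}

Let $b\in\bP^1(\bC_v)$ be wandering. We say that $x\in E$ is
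\textbf{close to $b$ at $v$} if $\lambda_v(x,b)\geq2T$. For
$X\subset E$ we put
$$W_v(X,b)=\sum_{\substack{x\in X\\ x\text{ close to }b\text{ at }v}}
\lambda_v(x,b).$$
Only the close points can spoil logarithmic equidistribution.

\begin{proposition}\label{close}
If $X\subset E$ is nonempty and Galois-stable and $v\in S$, then
$$\Bigl|\sum_{x\in X}g_v(x,b)-W_v(X,b)\Bigr|
\leq C\bigl(T+\sqrt{T|X|\log M}\bigr).$$
\end{proposition}
\begin{proof}
Let $r=e^{-3\ell}$. By the Cauchy--Schwarz inequality, Lemma \ref{reg},
and Proposition \ref{energy},
$$\Bigl|\sum_{x\in X}g_v^r(x,b)\Bigr|=|\langle m_X^r,m_b^r\rangle_v|
\leq C\sqrt{|X|}\,\log M.$$
This is acceptable, since $T\geq\log M$. For the $x$ with
$\delta_v(x,b)\geq2r$, replacing $g_v^r$ by $g_v$ costs at most $C$ in
total.

List the other points of $X$ as $x_1,x_2,\dots$, so that
$t_j=\lambda_v(x_j,b)$ is nonincreasing. Then $t_j>3\ell-\log2$, and
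Lemma \ref{reg} gives
$$g_v(x_j,b)-g_v^r(x_j,b)=t_j+O(\ell).$$
If $x_j$ is close to $b$, the term $t_j$ is accounted for by
$W_v(X,b)$. If not, then $t_j<2T$. In both cases the remaining error is
at most $C\min(t_j,T)$.

Any two of $x_1,\dots,x_j$ have
$\lambda_v-\ell\geq t_j-\log2-\ell\geq t_j/3$. Proposition
\ref{energy}, now with radius $e^{-\ell}$, gives
$j(j-1)t_j\leq C|X|\log M$. Therefore
$$\sum_j\min(t_j,T)\leq
T+\int_0^\infty\min\Bigl(T,\frac{C|X|\log M}{u^2}\Bigr)du
=T+2\sqrt{CT|X|\log M}.\qedhere$$
\end{proof}

Our aim is to show that suitable sets $X$ of integral points satisfy
\begin{equation}\label{small}
|X|^2\leq C|E|\log^3(2|E|).
\end{equation}
Note that \eqref{small} follows from $|X|\leq CT\log M$.

\begin{lemma}\label{forced}
Fix a wandering point $\beta\in\bP^1(K)$, an integer $k\geq0$, and a
Galois orbit $B\subset\varphi^{-k}(\beta)$. Let $X\subset E$ be
nonempty and Galois-stable, with $\lambda_v(x,b)=0$ for all $x\in X$,
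$b\in B$, and $v\notin S$. Then either \eqref{small} holds, or
$$\sum_{v\in J(\beta)}\sum_{b\in B}W_v(X,b)
\geq\tfrac12d^{-k}h_\varphi(\beta)|X|.$$
\end{lemma}
\begin{proof}
If $v\in S\setminus J(\beta)$, each $b\in B$ is a wandering point of
the Fatou set, so it has a neighborhood with no preperiodic points.
Hence $W_v(X,b)=0$ once $M_0$ is large. By (G2) and Proposition
\ref{close},
\begin{align*}
d^{-k}h_\varphi(\beta)|X||B|
&=\sum_{v\in S}n_v\sum_{b\in B}\sum_{x\in X}g_v(x,b)\\
&\leq\sum_{v\in J(\beta)}\sum_{b\in B}W_v(X,b)
+C\bigl(T+\sqrt{T|X|\log M}\bigr).
\end{align*}
Since $h_\varphi(\beta)>0$, the last term is at most half of the
left-hand side unless $|X|\leq CT\log M$.
\end{proof}

\subsection{Periodic points}\label{per}

\begin{lemma}\label{branch}
Let $v\in S$, and fix wandering points $b_1\neq b_2$ of $\bP^1(\bC_v)$
with $\varphi^k(b_1)=\varphi^k(b_2)$. If $M_0$ is large, then $E$
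cannot contain both a periodic point close to $b_1$ and a periodic
point close to $b_2$ at $v$.
\end{lemma}
\begin{proof}
Suppose that $x_1$ and $x_2$ are such points. By \eqref{lip},
$$\lambda_v(\varphi^k(x_1),\varphi^k(x_2))\geq2T-k\Lambda-\log2\geq T.$$
Choose $j\geq0$ so that $j+k$ is a multiple of both periods. Lemma
\ref{lock} then gives $\lambda_v(x_1,x_2)\geq T/2$. Hence
$\delta_v(b_1,b_2)\leq3e^{-T/2}$, which is false for large $M_0$.
\end{proof}

\begin{proposition}\label{per prop}
Let $\beta$ be admissible. Every Galois-stable set $X\subset E$ of
periodic points that are $S$-integral relative to $\beta$ satisfies
\eqref{small}.
\end{proposition}
\begin{proof}
We may assume that $X$ is nonempty. Fix $k$ so that
$\varphi^{-k}(\beta)$ has more than $s(\beta)$ Galois orbits. The map
$\varphi$ permutes the periodic points of $E$. Let $X'$ be the set of
periodic $x\in E$ with $\varphi^k(x)\in X$. It is Galois-stable and
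$|X'|=|X|$. For $x\in X'$, $b\in\varphi^{-k}(\beta)$, and $v\notin S$,
inequality \eqref{lip} gives
$$\lambda_v(x,b)\leq\lambda_v(\varphi^k(x),\beta)=0.$$

By Lemma \ref{branch}, for each $v\in J(\beta)$ there is at most one
$b\in\varphi^{-k}(\beta)$ with $W_v(X',b)\neq0$. There are more Galois
orbits than such places. So there is an orbit
$B\subset\varphi^{-k}(\beta)$ with $W_v(X',b)=0$ for all $b\in B$ and
$v\in J(\beta)$. Now apply Lemma \ref{forced} to $X'$ and $B$.
\end{proof}

\subsection{Strictly preperiodic points}\label{preper}

A point that is not periodic need not have a preimage of the same
degree, so here we move forward instead. Put
$$C_1=3C_0\sum_c(1+h_\varphi(c)),$$
where $c$ runs over the critical points with multiplicity. This
constant depends only on $K$ and $\varphi$.

\begin{lemma}\label{forward}
Fix a wandering point $b\in\bP^1(K)$, an integer $a\geq1$, and
$v\in S$. If $M_0$ is large, then every Galois orbit $X\subset E$ of
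nonperiodic points satisfies
$$\min\bigl(W_v(X,b),W_v(X,\varphi^a(b))\bigr)\leq C_1|X|.$$
\end{lemma}
\begin{proof}
We may assume that both terms are nonzero. Let $m\geq1$ be the tail of
the points of $X$, and let $n$ be the period of the cycles they land
on. For $x,y\in X$ put
$$w(x)=\varphi^{m-1+a}(x),\qquad y'=\varphi^{m-1}(y),\qquad
y''=\varphi^{m-1+n}(y).$$
Then $w(x)$ is fixed by $\varphi^n$, while $y'\neq y''$ and
$\varphi(y')=\varphi(y'')$.

Suppose that $x$ is close to $b$ and $y$ is close to $\varphi^a(b)$,
and let
$$t=\min\bigl(\lambda_v(x,b),\lambda_v(y,\varphi^a(b))\bigr)\geq2T.$$
Then $\lambda_v(\varphi^a(x),y)\geq t-a\Lambda-\log2\geq t-T/2$. We
apply Lemma \ref{lock} to this pair with $j=m-1$ and with $j=m-1+n$. It
shows that $\lambda_v(w(x),y')$ and $\lambda_v(w(x),y'')$ are both at
least $t-T\geq t/2$. For large $M_0$, the triangle inequality and
\eqref{crit} give
\begin{equation}\label{two}
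\lambda_v(y',y'')\geq t/3,\qquad\sum_c\lambda_v(w(x),c)\geq t/3.
\end{equation}

If $w(x)$ were critical, then $\varphi(y')$ would lie on one of the
finitely many cycles that contain a critical point, because $y$ is
conjugate to $x$. The distinct points $y',y''$ would then lie in a
fixed finite set, contrary to \eqref{two} for large $M_0$. So no
conjugate of $w(x)$ is critical.

Suppose that
$\max_{x\in X}\lambda_v(x,b)\geq\max_{y\in X}\lambda_v(y,\varphi^a(b))$,
and take $x$ attaining the first maximum. Then
$t=\lambda_v(y,\varphi^a(b))$ for every $y$ close to $\varphi^a(b)$. By
\eqref{two} and \eqref{liouville},
$$W_v(X,\varphi^a(b))\leq3\sum_{y\in X}\lambda_v(y',y'')
\leq3C_0|X|\leq C_1|X|.$$
In the opposite case, take $y$ attaining the second maximum. Then
$$W_v(X,b)\leq3\sum_{x\in X}\sum_c\lambda_v(w(x),c)\leq C_1|X|.\qedhere$$
\end{proof}

\begin{proposition}\label{preper prop}
Let $\beta\in\bP^1(K)$ be wandering, let $s=s(\beta)$, and suppose that
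$h_\varphi(\beta)>2sC_1$. Every Galois orbit $X\subset E$ of
nonperiodic points that are $S$-integral relative to all of
$\beta,\varphi(\beta),\dots,\varphi^s(\beta)$ satisfies \eqref{small}.
\end{proposition}
\begin{proof}
Apply Lemma \ref{forced}, with $k=0$, to each of these $s+1$ points. If
\eqref{small} fails, then $s\geq1$, and for each $0\leq i\leq s$ there
is a place $v_i\in J(\beta)$ with
$$W_{v_i}(X,\varphi^i(\beta))\geq\frac{h_\varphi(\beta)}{2s}|X|>C_1|X|.$$
Two of the places $v_0,\dots,v_s$ coincide, which contradicts Lemma
\ref{forward}.
\end{proof}

\subsection{The conditions (P) and (F)}\label{local}

To use \eqref{small} for one Galois orbit, we need to know that $|E|$
is somewhat smaller than the square of its degree.

\begin{proposition}\label{P}
Suppose that {\rm(P)} holds, and let $\theta=\log q/\log d$. If every
point of $E$ has degree at most $D$ over $K$, then
$|E|\leq CD^{2-\theta}\log(2|E|)$.
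\end{proposition}
\begin{proof}
The place $v$ in (P) is one of bad reduction, so $v\in S$. Let
$G=\lim d^{-n}\log^+|\varphi^n|_v$, and let $\zeta_t$ be the Berkovich
point of the disc $|z|_v\leq e^t$. Since $\varphi$ is a polynomial,
$$g_v(x,\zeta_t)=-\max(\log|x|_v,t)+G(x)+G(\zeta_t)+\text{constant}.$$
By (P), there is a $t_0>0$ such that $\varphi(\zeta_t)=\zeta_{qt}$ for
$0\leq t\leq t_0$. In this range $G(\zeta_{qt})=d\,G(\zeta_t)$, and in
particular $G(\zeta_0)=0$. The image of the disc $|z|_v\leq R$ contains
the disc $|z|_v\leq R^q$ for every $R\geq1$. Thus $\zeta_{t_0}$ escapes
to infinity, and $\gamma=(d-q)G(\zeta_{t_0})$ is positive.

Put $t_j=q^{-j}t_0$. Writing $[\zeta]$ for a unit mass, let
\begin{align*}
\rho_j&=q[\zeta_{t_j}]-(q-1)[\zeta_0]-[\zeta_{qt_j}],\\
\psi_j(x)&=\max\bigl(0,\min((q-1)\log|x|_v,\ qt_j-\log|x|_v)\bigr).
\end{align*}
The formula for $g_v$ gives
$$\int g_v(x,\cdot)\,d\rho_j=\psi_j(x)-\gamma d^{-j},\qquad
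\langle\rho_j,\rho_j\rangle_v=q(q-1)t_j.$$
For large $M_0$ we have $r=e^{-\ell}<e^{-qt_0}$, and then every
$\psi_j$ is constant on discs of chordal radius $r$. So the
Cauchy--Schwarz inequality and Proposition \ref{energy} give, for every
Galois-stable $X\subset E$,
\begin{equation}\label{tent}
\Bigl(\sum_{x\in X}\psi_j(x)-\gamma d^{-j}|X|\Bigr)^2
=\langle m_X^r,\rho_j\rangle_v^2\leq Cq^{-j}|X|\log M.
\end{equation}

Take the least $j\geq1$ with $2\gamma d^{-j}D\leq\epsilon_v$, so that
$D/C\leq d^j\leq CD$. Let $X_1$ be the union of the Galois orbits in
$E$ that contain a point $x$ with $0<\log|x|_v\leq t_j$, and let
$X_2=E\setminus X_1$. The conjugates of such an $x$ over $K_v$ all have
the same absolute value. Their product lies in $K_v$, so the logarithm
of its absolute value is at least $\epsilon_v$. Hence each Galois orbit
$O\subset X_1$ satisfies
$$\sum_{x\in O}\psi_j(x)\geq\epsilon_v\geq2\gamma d^{-j}|O|.$$
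On the other hand, $\psi_{j+1}$ vanishes on $X_2$. Applying
\eqref{tent} to $X_1$ with index $j$ and to $X_2$ with index $j+1$, we
obtain
$$|X_i|\leq Cd^{2j}q^{-j}\log M\leq CD^{2-\theta}\log M
\qquad(i=1,2).\qedhere$$
\end{proof}

The next estimate is elementary. Related bounds for postcritically
finite polynomials appear in \cite{HS}.

\begin{proposition}\label{F}
If {\rm(F)} holds, then every preperiodic point $\alpha$ of degree $D$
over $K$ satisfies $\nu(\alpha)\leq\log_2D+C$.
\end{proposition}
\begin{proof}
We may take $(P,Q)\equiv(T_0^d,T_1^d)\pmod{\pi_v}$. Then
$H(x,y)\equiv(x\wedge y)^{d-1}\pmod{\pi_v}$, so
\begin{equation}\label{contract}
\lambda_v(\varphi(x),\varphi(y))\geq
\lambda_v(x,y)+\min(\lambda_v(x,y),\epsilon_v).
\end{equation}
In particular, periodic points with the same reduction are equal. Let
$f$ be the degree of the residue field of $v$ over its prime field.
Some $\sigma\in\Gal(\overline{K_v}/K_v)$ induces $z\mapsto z^{d^f}$ on
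residues, and so $\sigma(x)=\varphi^f(x)$ for every periodic $x$. Thus
a cycle meets at most $f$ Galois orbits.

Now let $\alpha$ have tail $m\geq1$ and land on a cycle of period $n$.
The reduction of $\varphi$ is injective, so $\alpha$ and
$\varphi^n(\alpha)$ have the same reduction. Both are defined over
$K(\alpha)$, so $\lambda_v(\alpha,\varphi^n(\alpha))\geq\epsilon_v/D$.
By \eqref{contract}, each iteration at least doubles this quantity
until it reaches $\epsilon_v$, and then adds at least $\epsilon_v$.
Hence
$$\lambda_v(\varphi^{m-1}(\alpha),\varphi^{m-1+n}(\alpha))
\geq\epsilon_v(m-2-\log_2D).$$
These two points are distinct, and the same bound holds for every
conjugate of $\alpha$. So \eqref{liouville} gives $m\leq\log_2D+C$.
Finally, $\nu(\alpha)\leq m+f$.
\end{proof}

\subsection{Proofs of the main theorems}\label{proofs}

For a preperiodic point $\alpha$, let $E(\alpha)$ be the set of all
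conjugates of all points in its forward orbit. By Northcott's theorem,
there are only finitely many preperiodic points of bounded degree.

\begin{proof}[Proof of Theorem \ref{orbits}]
(a) The sets $B_j=\varphi^{-j}(\varphi^j(\beta))$ are Galois-stable and
increase with $j$. We have $B_{j+1}\neq B_j$ unless $\varphi$ is
totally ramified at $\varphi^j(\beta)$. This happens for at most two
values of $j$, since $\beta$ is wandering. So $B_k$ has at least $k-1$
Galois orbits, and $k-1>s(\beta)=s(\varphi^k(\beta))$.

(b) Let $\alpha$ be a preperiodic point whose forward orbit is
$S$-integral relative to $\beta$, and let $E=E(\alpha)$. If $\alpha$ is
periodic, Proposition \ref{per prop} with $X=E$ shows that $|E|$ is
bounded. So the periodic points of this kind form a finite set $\Pi$.

Let $s=s(\beta)$. The points $\alpha$ of tail at most $s$ lie in the
finite set $\varphi^{-s}(\Pi)$, so suppose that $\alpha$ has tail
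$m>s$. Let $n$ be the period of the cycles in $E$, and let $X_i$ be the
set of points of $E$ with tail $i$. Then $X_0\subset\Pi$, each $X_i$ is
Galois-stable, and $|X_i|\leq|X_{i+1}|\leq d|X_i|$ for $1\leq i<m$.

We claim that, at a given $v\in S$, at most one $X_i$ contains a point
close to $\beta$. Suppose that $x\in X_i$ and $y\in X_j$ are close to
$\beta$, with $i<j$. Then $\lambda_v(x,y)\geq T$, and
$\varphi^{j-1}(x)$ is fixed by $\varphi^n$. By Lemma \ref{lock}, both
$\varphi^{j-1}(y)$ and $\varphi^{j-1+n}(y)$ are within $e^{-T/2}$ of
$\varphi^{j-1}(x)$. But they are distinct points of the fixed finite
set $\varphi^{-1}(\Pi)$. This is impossible for large $M_0$.

Delete from $E$ each $X_i$ that contains a point close to $\beta$ at
some $v\in J(\beta)$, and call the remainder $X$. At most $s$ sets are
deleted, so one of $X_{m-s},\dots,X_m$ remains. Hence
$|X|\geq d^{-s}|X_m|$, and
$$|E|\leq|X|+|\Pi|+s|X_m|\leq C|X|.$$
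Lemma \ref{forced}, with $k=0$, shows that $X$ satisfies \eqref{small}.
Thus $|E|$ is bounded, and so is the degree of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $X$ be the Galois orbit of $\alpha$, let $D=|X|$, and let
$E=E(\alpha)$. In the setting of Theorem \ref{points}(a), we apply
Proposition \ref{per prop}. In the setting of (b), we take
$k\geq s+2$ with $d^kh_\varphi(\beta)>2sC_1$; this condition does not
involve $S$. We then apply Proposition \ref{per prop} or Proposition
\ref{preper prop} to $\varphi^k(\beta)$, according as $\alpha$ is
periodic or not. In every case,
\begin{equation}\label{final}
D^2\leq C|E|\log^3(2|E|).
\end{equation}
The set $E$ consists of $\nu=\nu(\alpha)$ Galois orbits, each of size
at most $D$. Hence $D\leq C\nu\log^3(2\nu D)$. If $D\leq\nu^2$, this is
the required bound. If $D>\nu^2$, it shows that $D$ is bounded.
\end{proof}

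\begin{proof}[Proof of Theorem \ref{points}]
Keep the notation of the last proof. Under (P), Proposition \ref{P}
gives $\log(2|E|)\leq C\log(2D)$, and together with \eqref{final} it
gives $D^\theta\leq C\log^4(2D)$. Under (F), Proposition \ref{F} gives
$|E|\leq CD\log(2D)$, so \eqref{final} gives $D\leq C\log^4(2D)$. In
both cases $D$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Add $v$ to $S$. By Lemma \ref{branch}, we have $W_v(E,b_i)=0$ for at
least one $i$. For that $i$, Proposition \ref{close} with $X=E$ gives
$$\Bigl|\sum_{x\in E}g_v(x,b_i)\Bigr|\leq CM^{3/4}\log^{3/4}M.\qedhere$$
\end{proof}

\section{Two examples}\label{examples}

Let $K=\bQ$ and
$$\varphi(z)=z^2+\tfrac23(z^3-z).$$
This map satisfies (P) at $2$ and has good reduction at every
$p\geq5$. It maps $\bZ_3$ to itself, and
$|\varphi(x)-\varphi(y)|_3=3|x-y|_3$ whenever $x,y\in\bZ_3$ are
congruent modulo $3$. So every integer is in the $3$-adic Julia set. In
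particular, $\varphi$ is not conjugate to a power map or, up to sign,
to a Chebyshev map. An integer $n\geq2$ escapes to infinity at the real
place. It is also in the $2$-adic Fatou set, because $\varphi$
preserves the $2$-adic unit disc. Thus $s(n)=1$. Since $n$ is a simple
root of $\varphi(z)=\varphi(n)$, the point $\varphi(n)$ is admissible.
Taking $n=2$, we find that for every $S$, only finitely many periodic
points of $\varphi$ are $S$-integral relative to $8$.

Petsche \cite[Example 3]{Pe} uses the map $\psi(z)=(z^2-z)/2$, whose
$2$-adic Julia set is $\bZ_2$, to show the limits of local methods.
Here $s(n)=1$ for every integer $n\geq4$, and
$\psi^{-1}(\psi(n))=\{n,1-n\}$. So Theorem \ref{orbits}(b) applies to
each of $6,10,15,21,\dots$. The base point in Petsche's example is $4$;
what we reach is its image $6$.

\section{Applications and further questions}\label{applications}

\subsection{Prime divisors of irreducible factors}
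Let $K=\bQ$ and write $\varphi^n=[P_n:Q_n]$. Let $\beta=[a:b]$ with
$a,b$ coprime integers. If $F\in\bZ[T_0,T_1]$ is a primitive
irreducible form, Gauss's lemma gives
$|F(a,b)|_p=\prod_{F(x)=0}\delta_p(x,\beta)$. So the roots of $F$ are
$S$-integral relative to $\beta$ exactly when $F(a,b)$ is an $S$-unit.
Theorem \ref{points}(a) thus has the following consequence.

\begin{cor}
Suppose that $\varphi$ satisfies {\rm(P)} or {\rm(F)} and that $[a:b]$
is admissible. As $F$ runs through the distinct primitive irreducible
factors of the forms $T_1P_n-T_0Q_n$, $n\geq1$, the largest prime
divisor of $F(a,b)$ tends to infinity.
\end{cor}

\subsection{What remains of Ih's conjecture}\label{remains}
There are two gaps. The first is to remove (P) and (F) from Theorem
\ref{points}. By Theorem \ref{degree}, it would be enough to show that
$\nu(\alpha)=o(D/\log^3D)$ for preperiodic points $\alpha$ of degree
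$D\to\infty$. Baker \cite{Ba} has shown that the whole forward orbit of
$\alpha$ has $O(D\log D)$ points, so only a power of $\log D$ is
missing. For most periodic points, the degree is known to be
exponential in the period \cite{YD}.

The second gap is more serious. If $s(\beta)\geq1$ and every
$\varphi^{-k}(\beta)$ is a single Galois orbit, as one expects for a
typical $\beta$, then our theorems apply to the forward images of
$\beta$ but not to $\beta$ itself. Similarly, for nonperiodic points
Theorem \ref{points} uses $s(\beta)+1$ points of the orbit where the
conjecture uses one. Lemma \ref{lock} prevents two unrelated close
approaches at the same place. It does not prevent a single one, and
excluding that seems to need a further diophantine idea.

\end{document}
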